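\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage{tikz}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BD}{\mathbb{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ol}{\overline}
\newcommand{\del}{\partial}
\newcommand{\sph}{{\mathbf S}^1}
\newcommand{\tta}{\theta}
\newcommand{\fii}{\varphi}
\newcommand{\OM}{\Omega}
\newcommand{\Hol}{\mathcal{O}_+}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\title[Elementary partial inversion of the attenuated $X$-ray transform]{An elementary partial inversion of the attenuated $X$-ray transform from an arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujiwara, Sadiq and Tamasan showed that a planar source can be reconstructed in the convex hull of a boundary arc from its attenuated $X$-ray data on that arc. We give a short proof of their theorem, which ends in an explicit formula and does not use $A$-analytic functions. The proof rests on one observation: as the vertex of a fan of rays moves along a line, a suitable average over the fan is the boundary value of an ordinary analytic function.
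\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the recovery of a source in a planar absorbing medium, when the outgoing radiation is measured on a part of the boundary only. Let $\OM\subset\BR^2$ be a strictly convex domain with outer normal $\nu$, and let $\Lambda$ be an arc of $\del\OM$. We write $L$ for the chord with the same endpoints as $\Lambda$, and $\OM^+$ for the part of $\OM$ between $\Lambda$ and $L$; see Figure \ref{fig}. The source $f$ may be nonzero on both sides of $L$, and one looks for its values in $\OM^+$.

For measurements on the whole boundary, the inversion is due to Arbuzov, Bukhgeim and Kazantsev \cite{ABK} and to Novikov \cite{novikov}; see \cite{bomanStromberg} for an elementary approach. For measurements on an arc and an analytic attenuation, uniqueness in $\OM^+$ is a consequence of the support theorem of Boman and Quinto \cite{bomanQuinto}. The reconstruction in $\OM^+$, with no analyticity assumption, was obtained by Fujiwara, Sadiq and Tamasan \cite{FST}, who later extended it to scattering media \cite{FSTscattering,FSTnumerics}.

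The proof in \cite{FST} works with sequence valued maps which are $A$-analytic in the sense of Bukhgeim \cite{bukhgeim}. It uses the characterization of their traces \cite{sadiqTamasan} to obtain a singular integral equation on $L$ for each non-positive angular Fourier mode, proves that these equations have unique solutions, and returns to $\OM^+$ by Bukhgeim's Cauchy formula. Another route, also within the theory of $A$-analytic maps, is the Carleman formula of Arbuzov and Bukhgeim \cite{arbuzovBukhgeim}, adapted to the arc in \cite{FSTrims}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw (0,0) circle (1.5);
\draw[very thick] (-19.47:1.5) arc (-19.47:199.47:1.5);
\draw (-1.414,-0.5) -- (1.414,-0.5);
\draw[dashed] (-2.3,0.2) -- (4.7,0.2);
\draw[gray] (4,0.2) -- (-2,0.7);
\draw[gray] (4,0.2) -- (-2,1.3);
\draw[gray] (4,0.2) -- (-2,1.9);
\fill (0.3,0.2) circle (1.3pt) node[below] {$z$};
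\fill (4,0.2) circle (1.3pt) node[below] {$z+s$};
\node at (0.6,1.7) {$\Lambda$};
\node at (-0.7,-0.15) {$\OM^+$};
\node at (0,-0.75) {$L$};
\end{tikzpicture}
\caption{Upward rays from an exterior vertex $z+s$ do not meet $L$.}\label{fig}
\end{figure}

With the source $f$ and the attenuation $a$ extended by zero outside $\OM$, the attenuated $X$-ray transform is
\[
X_af(z,\tta)=\int_{-\infty}^{\infty}f(z+t\tta)e^{-Da(z+t\tta,\tta)}\,dt,
\quad\text{where}\quad
Da(z,\tta)=\int_0^\infty a(z+t\tta)\,dt.
\]
It is measured on $\Lambda_+=\{(\zeta,\tta)\in\Lambda\times\sph:\ \nu(\zeta)\cdot\tta>0\}$. Our aim is a direct proof of the result below.

\begin{theorem}\label{main}
Suppose that the strictly convex domain $\OM$ has a $C^2$ boundary, that $a\in C^1(\ol\OM)$ and $f\in C^1_0(\OM)$ are real valued, and that $a$ is known. Then $f|_{\OM^+}$ is recovered from $X_af|_{\Lambda_+}$ by the explicit formulas \eqref{data}--\eqref{source}. Only the lines which both enter and leave $\OM$ through $\Lambda$ are used.
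\end{theorem}

This contains \cite[Theorem 1.1]{FST}, where $a$ and $f$ are of class $C^{1,\mu}$ with $\mu>1/2$.

To reach a point $z\in\OM^+$, we slide the vertex of a fan of rays along the line through $z$ parallel to $L$. A change to polar coordinates shows that a weighted average over the fan extends analytically to a half plane, as a function of the vertex. The data give this average when the vertex is outside $\ol\OM$, and Cauchy's theorem then gives it at $z$. Two such averages determine $f$. No spaces of sequences, principal values or integral equations are needed.

As in \cite{FST}, we use the transport equation, its analytic integrating factor, and the final identity \eqref{source}. The idea that the problem becomes scalar along a straight line also comes from \cite{FST}, and that of continuing the data by a Carleman formula from \cite{arbuzovBukhgeim,FSTrims}.

Section \ref{prelim} proves the two classical facts that we need. Section \ref{recon} establishes the analyticity in the vertex, which takes the place of the $A$-analytic theory, and deduces Theorem \ref{main}.

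\section{Preliminaries}\label{prelim}

We identify $\BR^2$ with $\BC$ and write directions as $\tta=e^{\ii\fii}$. Then $\tta\cdot\nabla=\tta\del+\ol\tta\,\ol\del$, where $\del=(\del_x-\ii\del_y)/2$ and $\ol\del=(\del_x+\ii\del_y)/2$. The open unit disk is $\BD$, and $dA$ is the area element.

The first fact is the existence of an integrating factor which is analytic in the direction. It goes back to Natterer \cite{natterer}; see also \cite{ABK,bomanStromberg,finch}.

\begin{prop}\label{factor}
Let $a\in C^1_0(\BC)$ and $d_n(z)=\frac1{2\pi}\int_0^{2\pi}Da(z,\tta)\,\tta^{-n}d\fii$. The function
\begin{equation}\label{h}
h(z,\lambda)=2\sum_{j=0}^\infty d_{2j+1}(z)\lambda^{2j+1}
\end{equation}
is continuous on $\BC\times\ol\BD$ and analytic in $\lambda\in\BD$. For $z\in\BC$, $\tta\in\sph$ and $t\in\BR$,
\begin{equation}\label{hline}
h(z,\tta)-h(z+t\tta,\tta)=\int_0^ta(z+r\tta)\,dr.
\end{equation}
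\end{prop}

\begin{proof}
Since $Da\in C^1(\BC\times\sph)$, the sum $\sum n^2|d_n(z)|^2$ is locally bounded. By the Cauchy--Schwarz inequality, \eqref{h} converges uniformly on compact subsets of $\BC\times\ol\BD$. This gives the continuity and the analyticity.

The Fourier modes of the identity $\tta\cdot\nabla Da=-a$ give $\ol\del d_{n+1}+\del d_{n-1}=0$ for $n\neq0$. Polar coordinates and the Cauchy--Pompeiu formula give
\[
2\,\ol\del d_1(z)=\frac1\pi\int_\BC\frac{\ol\del a(z+w)}{w}\,dA(w)=-a(z).
\]
Hence the sum $h_N$ of the terms with $j\le N$ in \eqref{h} satisfies
\[
\tta\cdot\nabla h_N(z,\tta)=-a(z)+2\,\tta^{2N+2}\,\del d_{2N+1}(z).
\]
The $\del d_n$ are the Fourier coefficients of the continuous function $\del Da$, so they tend to zero pointwise and are uniformly bounded on compact sets. Integrate from $z$ to $z+t\tta$ and let $N\to\infty$ to obtain \eqref{hline}.
\end{proof}

The second fact is a scalar formula of Carleman type; see \cite{aizenberg} for this classical method. Let $\Hol$ be the class of functions which are continuous for $\im s\ge0$, analytic for $\im s>0$, and tend to zero as $|s|\to\infty$. This class is closed under uniform limits.

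\begin{prop}\label{carleman}
If $G\in\Hol$ and $R>0$, then $G(0)$ is obtained from the values $G(s)$ at real $s$ with $|s|>R$ by
\[
G(0)=\lim_{\tau\to\infty}\sqrt{\frac\tau\pi}\int_{-\infty}^\infty G(R\coth t)\,e^{-\tau(t+\ii\pi/2)^2}\,dt.
\]
\end{prop}

\begin{proof}
The function $\tanh$ maps the strip $0<\im\omega<\pi/2$ onto the upper half plane, and $\tanh(t+\ii\pi/2)=\coth t$. Thus $G(R\tanh\omega)$, given the value $0$ at $\omega=\ii\pi/2$, is bounded and continuous on the closed strip and analytic inside. By Cauchy's theorem,
\[
\int_{-\infty}^\infty G(R\coth t)\,e^{-\tau(t+\ii\pi/2)^2}\,dt=\int_{-\infty}^\infty G(R\tanh t)\,e^{-\tau t^2}\,dt,\qquad\tau>0.
\]
It remains to note that $\sqrt{\tau/\pi}\,e^{-\tau t^2}$ is an approximate identity as $\tau\to\infty$.
\end{proof}

\section{Source reconstruction in the convex hull}\label{recon}

Choose the coordinates so that $L$ is on the real axis and $\Lambda$ is above it. Then $\OM^+$ and $\Lambda$ (without its endpoints) are the parts of $\OM$ and $\del\OM$ in the open upper half plane. For $\tta\ne\pm1$, let $\sigma=\sigma(\tta)$ be the sign of $\im\tta$. As $t$ goes from $0$ to $\sigma\infty$, the point $p+t\tta$ runs over the half line which rises from $p$. The two horizontal directions play no role in the integrals below.

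The following result is the main step.

\begin{theorem}\label{vertex}
Let $\Phi(w,\lambda)$ be continuous and compactly supported on $\BC\times\ol\BD$, and analytic in $\lambda\in\BD$. Then
\begin{equation}\label{fan}
G(s)=\int_0^{2\pi}\!\int_0^{\sigma\infty}\Phi(s+t\tta,\tta)\,dt\,d\fii,\qquad s\in\BR,
\end{equation}
extends to a function in $\Hol$.
\end{theorem}

\begin{proof}
Being odd in $\lambda$, the difference $\Phi(w,\lambda)-\Phi(w,-\lambda)$ equals $\lambda\Psi(w,\lambda^2)$, with $\Psi(w,\cdot)$ analytic in $\BD$ and continuous on $\ol\BD$. The function $\Psi$ has compact support. It is jointly continuous, by the maximum principle for $\Psi(w,\cdot)-\Psi(w',\cdot)$.

The directions $\tta$ and $-\tta$ give the same half line in \eqref{fan}, with opposite signs. Therefore
\[
G(s)=\int_0^{\pi}\!\int_0^\infty\tta\,\Psi(s+t\tta,\tta^2)\,dt\,d\fii.
\]
Put $w=s+t\tta$. Since $s$ is real, $\ol w-s=t/\tta$. Hence $\tta^2=(w-s)/(\ol w-s)$ and $\tta\,dt\,d\fii=dA(w)/(\ol w-s)$, so that
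\begin{equation}\label{area}
G(s)=\int_{\im w>0}\Psi\Bigl(w,\frac{w-s}{\ol w-s}\Bigr)\frac{dA(w)}{\ol w-s}.
\end{equation}
For $\im w>0$, the M\"obius map $s\mapsto(w-s)/(\ol w-s)$ takes the upper half plane onto $\BD$. So the integrand in \eqref{area}, as a function of $s$, belongs to $\Hol$.

It remains to integrate in $w=x+\ii y$. Let $\im s\ge0$. Where $y>\epsilon$ we have $|\ol w-s|>\epsilon$, and this part of \eqref{area} belongs to $\Hol$ by dominated convergence and Morera's theorem. The part with $0<y\le\epsilon$ is $O(\sqrt\epsilon)$ uniformly in $s$, because $|\ol w-s|\ge|x-\re s|^{1/2}y^{1/2}$ and $\Psi$ is bounded with compact support. Thus \eqref{area} is a uniform limit of functions in $\Hol$.
\end{proof}

In the non-attenuated case we will take for $\Phi$ constant multiples of $f(z+w)$ and $\lambda f(z+w)$. An attenuation only contributes one more factor which is analytic in $\lambda$, so the two cases can be treated together.

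\begin{proof}[\bf Proof of Theorem \ref{main}]
We use only chords with both ends on $\Lambda$. They lie in $\ol{\OM^+}$, so a change of $a$ outside $\ol{\OM^+}$ multiplies their data by known positive factors. We may therefore replace $a$ by a real valued function in $C^1_0(\BC)$ which agrees with it on $\ol{\OM^+}$. Let $h$ be given by Proposition \ref{factor}.

We solve the transport equation by integrating from above: for $p\in\BC$, let
\begin{equation}\label{u}
u(p,\tta)=-\int_0^{\sigma\infty}f(p+t\tta)\exp\Bigl(\int_0^ta(p+r\tta)\,dr\Bigr)dt.
\end{equation}
This function is real valued and $C^1$ in $p$, with $u$ and $\nabla u$ locally bounded uniformly in $\tta$. Differentiation along the line gives
\begin{equation}\label{transport}
\tta\cdot\nabla u+au=f.
\end{equation}

The data determine $u(p,\cdot)$ whenever $\im p>0$ and $p\notin\ol\OM$. Indeed, if the half line in \eqref{u} meets $\OM$, then by convexity it contains the whole chord $(p+\BR\tta)\cap\ol\OM$. Both ends of this chord are above $p$, hence on $\Lambda$. If $\zeta$ is the end at which $\tta$ points outward, then $(\zeta,\tta)\in\Lambda_+$. Since the exponent in \eqref{u} is $Da(p,\tta)-Da(p+t\tta,\tta)$,
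\begin{equation}\label{data}
u(p,\tta)=
\begin{cases}
-\sigma\,e^{Da(p,\tta)}X_af(\zeta,\tta),&\text{if the half line meets }\OM,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}

Now fix $z\in\OM^+$. For $k=0,1$ and $s\in\BR$, define
\begin{equation}\label{Gk}
G_k(z,s)=\frac1{2\pi}\int_0^{2\pi}\tta^k\,e^{h(z,\tta)-h(z+s,\tta)}\,u(z+s,\tta)\,d\fii.
\end{equation}
By \eqref{data}, this is known for $|s|>R$, where $R$ is the diameter of $\OM^+$. At $s=0$ the exponential equals $1$, and $G_k(z,0)$ is the Fourier mode
\[
u_{-k}(z)=\frac1{2\pi}\int_0^{2\pi}\tta^k\,u(z,\tta)\,d\fii.
\]
By \eqref{hline}, the exponent in \eqref{u} also equals $h(p,\tta)-h(p+t\tta,\tta)$. Taking $p=z+s$, we see that $G_k(z,\cdot)$ has the form \eqref{fan} with
\[
\Phi(w,\lambda)=-\frac{\lambda^k}{2\pi}\,f(z+w)\,e^{h(z,\lambda)-h(z+w,\lambda)}.
\]
Theorem \ref{vertex} shows that $G_k(z,\cdot)$ extends to a function in $\Hol$, and Proposition \ref{carleman} yields
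\begin{equation}\label{modes}
u_{-k}(z)=\lim_{\tau\to\infty}\sqrt{\frac\tau\pi}\int_{-\infty}^\infty G_k(z,R\coth t)\,e^{-\tau(t+\ii\pi/2)^2}\,dt,\qquad k=0,1.
\end{equation}
As $|R\coth t|>R$, this recovers $u_0$ and $u_{-1}$ at every point of $\OM^+$.

Finally, average \eqref{transport} over $\tta$. Since $u$ is real, $\tta\cdot\nabla u=2\re(\tta\,\del u)$, and we obtain
\begin{equation}\label{source}
f(z)=2\re\del u_{-1}(z)+a(z)u_0(z),\qquad z\in\OM^+.
\end{equation}
This completes the reconstruction.
\end{proof}

The relation to \cite{FST} is as follows. By \eqref{area}, $G_k(z,\cdot)$ decays like $1/|s|$, so it lies in the Hardy space $H^2$ and is annihilated by $I-\ii H$, where $H$ is the Hilbert transform. On $(-R,R)$ this is an equation with a known right hand side for the operator $I-\ii H_t$, where $H_t$ is the finite Hilbert transform. The method of \cite{FST} inverts the same operator on $L$, once for each mode. Here two explicit limits take the place of these inversions.

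Both methods have an unstable step. The inverse of $I-\ii H_t$ is unbounded \cite{FSTnumerics}, while in \eqref{modes} a uniform error $\delta$ in $G_k$ contributes up to $\delta e^{\pi^2\tau/4}$. The choice $\tau=2\pi^{-2}\log(1/\delta)$ bounds this contribution by $\sqrt\delta$, so the computed modes converge to the true ones as $\delta\to0$. We have not tested the formula numerically, and make no claim about its performance relative to the algorithm of \cite{FST}, which also uses the lines crossing $L$.

\subsection*{Reconstruction procedure}
Extend $a$ and rescale the data as at the start of the proof, and compute $h$ from \eqref{h}. Then:
\begin{enumerate}
\item For $z\in\OM^+$ and $|s|>R$, form $G_0(z,s)$ and $G_1(z,s)$ by \eqref{data} and \eqref{Gk}.
\item Evaluate $u_0(z)$ and $u_{-1}(z)$ by \eqref{modes}.
\item Obtain $f$ in $\OM^+$ from \eqref{source}.
\end{enumerate}

\begin{thebibliography}{99}

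\bibitem{aizenberg}
L.~Aizenberg, \emph{Carleman's Formulas in Complex Analysis}, Kluwer, Dordrecht, 1993.

\bibitem{arbuzovBukhgeim}
E.~V.~Arbuzov and A.~L.~Bukhgeim, \emph{Carleman's formulas for $A$-analytic functions in a half-plane}, J. Inverse Ill-Posed Probl. \textbf{5} (1997), 491--505.

\bibitem{ABK}
E.~V.~Arbuzov, A.~L.~Bukhgeim and S.~G.~Kazantsev, \emph{Two-dimensional tomography problems and the theory of $A$-analytic functions}, Siberian Adv. Math. \textbf{8} (1998), 1--20.

\bibitem{bomanQuinto}
J.~Boman and E.~T.~Quinto, \emph{Support theorems for real-analytic Radon transforms}, Duke Math. J. \textbf{55} (1987), 943--948.

\bibitem{bomanStromberg}
J.~Boman and J.-O.~Str\"omberg, \emph{Novikov's inversion formula for the attenuated Radon transform---a new approach}, J. Geom. Anal. \textbf{14} (2004), 185--198.

\bibitem{bukhgeim}
A.~L.~Bukhgeim, \emph{Inversion formulas in inverse problems}, supplement to M.~M.~Lavrent'ev and L.~Ya.~Savel'ev, Linear Operators and Ill-Posed Problems, Plenum, New York, 1995.

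\bibitem{finch}
D.~V.~Finch, \emph{The attenuated x-ray transform: recent developments}, in Inside Out: Inverse Problems and Applications, MSRI Publ. \textbf{47}, Cambridge Univ. Press, 2003, 47--66.

\bibitem{FST}
H.~Fujiwara, K.~Sadiq and A.~Tamasan, \emph{Partial inversion of the 2D attenuated $X$-ray transform with data on an arc}, arXiv:1710.07676.

\bibitem{FSTrims}
H.~Fujiwara, K.~Sadiq and A.~Tamasan, \emph{On a local inversion of the $X$-ray transform from one sided data}, RIMS K\^oky\^uroku \textbf{2186} (2021).

\bibitem{FSTscattering}
H.~Fujiwara, K.~Sadiq and A.~Tamasan, \emph{A source reconstruction method in two dimensional radiative transport using boundary data measured on an arc}, arXiv:2105.04634.

\bibitem{FSTnumerics}
H.~Fujiwara, K.~Sadiq and A.~Tamasan, \emph{Numerical reconstruction of radiative sources from partial boundary measurements}, arXiv:2203.04565.

\bibitem{natterer}
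F.~Natterer, \emph{The Mathematics of Computerized Tomography}, Wiley, New York, 1986.

\bibitem{novikov}
R.~G.~Novikov, \emph{An inversion formula for the attenuated $X$-ray transformation}, Ark. Mat. \textbf{40} (2002), 145--167.

\bibitem{sadiqTamasan}
K.~Sadiq and A.~Tamasan, \emph{On the range of the attenuated Radon transform in strictly convex sets}, Trans. Amer. Math. Soc. \textbf{367} (2015), 5375--5398.

\end{thebibliography}

\end{document}
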